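\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qn}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\setminus}
\newcommand{\cost}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Partitioning a hypercube of nearly quadratic dimension\\ into copies of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gruslys proved that every induced subgraph $H$ of $Q_k$ whose order is a power of $2$ partitions the vertex set of some hypercube $Q_n$. We show that one can take $n=O(k^2\log k)$, and we construct graphs $H$ for which $n=\Omega(k^2/\log k)$ is necessary. The dimension required in Gruslys's theorem is therefore $k^{2+o(1)}$. The upper bound holds for isometric copies, and the lower bound holds even if the copies need not be induced.
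\end{abstract}

\section{Introduction}\label{sec:intro}

The perfect codes of Hamming~\cite{Hamming} split the vertices of the hypercube $Q_k$ into stars $K_{1,k}$ whenever $k+1$ is a power of $2$. Ramras~\cite{Ramras} showed that the same can be done with antipodal paths. In these examples a subgraph of $Q_k$ partitions $Q_k$ itself. This is too much to ask of a general subgraph, but Offner asked whether it is always enough to pass to a larger hypercube. Gruslys~\cite{Gruslys} proved that it is.

\begin{thm}[Gruslys]\label{thm:gruslys}
For every induced subgraph $H$ of $Q_k$ whose order is a power of $2$ there is an $n$ such that $V(Q_n)$ has a partition into induced copies of $H$.
\end{thm}

This theorem has since been extended in two directions. Gruslys and Letzter~\cite{GL} showed that, without the assumption on the order of $H$, disjoint induced copies of $H$ can cover all but $O(n^{c})$ vertices of $Q_n$, where $c=c(H)$. Bonamy, Morrison and Scott~\cite{BMS} proved the analogue of Theorem~\ref{thm:gruslys} for powers of even cycles, and disproved it for powers of odd cycles whose length is not a prime power. In all of this work the dimension is just taken to be large. Here we ask how large it has to be.

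\begin{qn}\label{qn:main}
What is the least integer $n(k)$ such that $V(Q_{n(k)})$ has a partition into induced copies of $H$ for every induced subgraph $H$ of $Q_k$ whose order is a power of $2$?
\end{qn}

A question of this kind has been answered for partitions of the Boolean lattice into chains of size $c$, where Tomon~\cite{Tomon} showed that the required dimension is $\Theta(c^2)$. No bound on $n(k)$ is stated in~\cite{Gruslys}. The proof there relies on a theorem of Gruslys, Leader and Tomon~\cite{GLTomon} about partitions of product sets, which grew out of the solution of Chalcraft's tiling conjecture by Gruslys, Leader and Tan~\cite{GLTan}. That theorem starts from two covers of the ground set and spends at least one new factor of the product on each member of these covers, so the bound on $n(k)$ that can be read off from it is at least exponential in $k$. We know of no earlier subexponential upper bound, and of no superlinear lower bound.

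Our main result is that a nearly quadratic dimension suffices. All logarithms are to base $2$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\ge2$ and let $H$ be an induced subgraph of $Q_k$ whose order is a power of $2$. Then, for every $n\ge Ck^2\log k$, the set $V(Q_n)$ has a partition into induced copies of $H$.
\end{thm}

The exponent $2$ cannot be lowered, even if we allow copies that are not induced.

\begin{thm}\label{thm:lower}
For every sufficiently large $k$ there is a connected induced subgraph $H$ of $Q_k$, of order a power of $2$, such that $V(Q_n)$ cannot be covered by vertex-disjoint subgraphs isomorphic to $H$ unless $n\ge k^2/(50\log k)$.
\end{thm}

Together these theorems answer Question~\ref{qn:main} up to a factor of $O(\log^2k)$. In particular, $n(k)=k^{2+o(1)}$. The proofs are self-contained, and do not use Theorem~\ref{thm:gruslys} or the theorem of Gruslys, Leader and Tomon. They do borrow ideas from earlier papers, which we point out as they arise.

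\section{Overview of the proof}\label{sec:overview}

From now on we identify $Q_n$ with the set $\{0,1\}^n$, equipped with the Hamming metric and with addition modulo $2$, and we call it a \emph{cube}. A product of cubes is a cube. The \emph{density} of a set $A\subset Q_n$ is $|A|/2^n$. The isometries $Q_k\to Q_n$ are the maps $x\mapsto p+\sum_i x_ie_{\pi(i)}$, where $p\in Q_n$, the map $\pi:[k]\to[n]$ is injective and $e_1,\dots,e_n$ are the unit vectors. As in~\cite{Gruslys}, we work with \emph{isometric copies} of a set $X\subset Q_k$, meaning images of $X$ under isometries $Q_k\to Q_n$. Every such copy induces the same graph as $X$, so Theorem~\ref{thm:main} is a consequence of the following statement.

\begin{thm}\label{thm:isometric}
There is an absolute constant $C$ such that, if $k\ge 2$, the size of $X\subset Q_k$ is a power of $2$ and $n\ge Ck^2\log k$, then $Q_n$ has a partition into isometric copies of $X$.
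\end{thm}

We fix such a set $X$ until the end of Section~\ref{sec:partition}. By enlarging $k$ and adjusting $C$, we may assume that $k$ exceeds any given absolute constant. All constants implicit in the $O$-notation are absolute.

A \emph{tile} is an isometric copy of $X$, and a subset of a cube is \emph{tileable} if it is a (possibly empty) union of disjoint tiles. Following~\cite{GLTan}, we call the complement of a tileable set a \emph{hole}. Thus the whole cube is a hole, and our aim is to find a cube in which the empty set is a hole. Translates of holes are holes. The next observation will often be used without mention, and also with the roles of $U$ and $V$ exchanged.

\begin{obs}\label{obs:fibres}
Let $U$ and $V$ be cubes, let $P\subset U$ be a hole, and let $P_u\subset V$ be a hole for each $u\in P$. Then $\{(u,v):u\in P,\ v\in P_u\}$ is a hole in $U\times V$. In particular, a product of holes is a hole.
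\end{obs}

\begin{proof}
The complement is the disjoint union of the tileable sets $(U\sm P)\times\{v\}$ with $v\in V$ and $\{u\}\times(V\sm P_u)$ with $u\in P$.
\end{proof}

The set $X$ may have exponentially small density in $Q_k$, so it is not clear at first that one can cover even a constant proportion of a cube of polynomial dimension. The following lemma does this, and it is the source of the exponent $2$. We place tiles along many sets of coordinates with small intersections, in the spirit of the designs of Nisan and Wigderson~\cite{NW}.

\begin{lem}\label{lem:dense}
For every integer $m\ge k$, the cube $Q_m$ contains a tileable set of density at least $\frac14e^{-k^2/m}$.
\end{lem}

\begin{proof}
Put $\delta=|X|/2^k$, $\lambda=e^{k^2/m}$ and $N=\lceil 1/(2\delta\lambda)\rceil$. Choose $k$-element sets $S_1,\dots,S_N\subset[m]$ and points $t_1,\dots,t_N\in Q_k$ uniformly and independently. The set $A_i=\{x\in Q_m: x|_{S_i}\in X+t_i\}$ has density $\delta$ and is a disjoint union of tiles, one for each setting of the coordinates outside $S_i$. We keep a tile of $A_i$ if it meets no $A_j$ with $j\ne i$. The tiles that we keep are pairwise disjoint.

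Condition on $S_i$ and $t_i$, and fix a tile $T$ of $A_i$ and an index $j\neq i$. The points of $T$ have at most $2^{|S_i\cap S_j|}$ different restrictions to $S_j$. Hence
\[
\Prob(T\cap A_j\ne\emptyset)\le\delta\,\E\, 2^{|S_i\cap S_j|}
=\delta\sum_{J\subset S_i}\Prob(J\subset S_j)\le\delta(1+k/m)^k\le\delta\lambda .
\]
Since $(N-1)\delta\lambda\le1/2$, we keep $T$ with probability at least $1/2$. So the expected density of the union of the kept tiles is at least $N\delta/2\ge1/(4\lambda)$.
\end{proof}

Most of the work lies in passing from constant density to an exact partition while losing only a factor of $\log k$ in the dimension. We need two objects. The first is a partition in which tiles may be counted negatively. A \emph{signed packing} of a cube $U$ is a function $\sum_T\pm\one_T$, where $T$ ranges over a (possibly empty) family of pairwise disjoint tiles and each tile has its own sign. The \emph{cost} $\cost f$ of a function $f:U\to\Z$ is the least number of signed packings with sum $f$, or $\infty$ if $f$ is not such a sum. We write $\one_U$, or just $\one$, for the constant function $1$ on $U$.

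\begin{lem}\label{lem:signed}
There is a cube $U$ of dimension $O(k^2\log k)$ with $\cost{\one_U}\le k^{24}$.
\end{lem}

The second object is a large family of disjoint holes.

\begin{lem}\label{lem:holes}
There is a cube of dimension $O(k^2\log k)$ that contains $k^{25}$ pairwise disjoint (possibly empty) holes.
\end{lem}

These two objects can be combined at the price of a constant factor in the dimension. The next lemma plays the part that the theorem of Gruslys, Leader and Tomon plays in~\cite{Gruslys}.

\begin{lem}\label{lem:combine}
Let $U$ and $V$ be cubes and let $N$ be a positive integer. If $\cost{\one_U}\le N$ and $V$ contains $N+1$ pairwise disjoint holes, then $U\times V^4$ is tileable.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:isometric}]
Apply Lemma~\ref{lem:combine} with $N=k^{24}$ to the cubes given by Lemmas~\ref{lem:signed} and~\ref{lem:holes}. We obtain a tileable cube of dimension $O(k^2\log k)$, and every cube of larger dimension is a disjoint union of copies of it.
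\end{proof}

Lemmas~\ref{lem:signed}, \ref{lem:holes} and~\ref{lem:combine} are proved in Sections~\ref{sec:signed}, \ref{sec:holes} and~\ref{sec:partition} respectively. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. These four sections can be read independently of each other.

\section{Constructing a signed partition of small cost}\label{sec:signed}

In this section we prove Lemma~\ref{lem:signed}. We start with a cube on which $\one$ has exponential cost, and then show that $O(k^2)$ further dimensions reduce the cost to its square root.

Clearly $\cost{f+g}\le\cost f+\cost g$ and $\cost{-f}=\cost f$. Moreover, signed packings of distinct fibres of a product combine into a single signed packing. So every $f:U\times V\to\Z$ satisfies
\begin{equation}\label{eq:fibre}
\cost f\le\max_{u\in U}\cost{f(u,\cdot)}\qquad\text{and}\qquad\cost f\le\max_{v\in V}\cost{f(\cdot,v)} .
\end{equation}

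The following proposition is the only place where we use the assumption on $|X|$. Its proof is an algebraic form of an idea of Gruslys~\cite{Gruslys}, who cancels one half of a tile against a second tile in which one coordinate has been moved.

\begin{prop}\label{prop:start}
On $Q_{5k}$ we have $\cost{\one}\le2^{7k}$.
\end{prop}

\begin{proof}
Translating $X$ does not change the family of tiles, so we may assume that $(1,\dots,1)\in X$. Assign variables $x_1,\dots,x_{2k}$, $y_1,\dots,y_{2k}$, $z_1,\dots,z_k$ to the coordinates of $Q_{5k}$, and work with integer polynomials modulo the relations that each variable squares to $1$. Monomials correspond to points of $Q_{5k}$, and we identify a function with the polynomial that has its values as coefficients. Let $f(\xi_1,\dots,\xi_k)=\sum_{a\in X}\xi_1^{a_1}\cdots\xi_k^{a_k}$. If we substitute $k$ distinct variables into $f$ and multiply by a monomial, then we get a tile.

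For $I\subset[2k]$ put $\Delta_I=\prod_{i\in I}(1-x_iy_i)$. Let $S=\{i_1,\dots,i_k\}\subset[2k]$ have size $k$. Consider the $2^k$ ways of substituting $\xi_r\in\{x_{i_r},y_{i_r}\}$ into $f$, and add up the results, with a factor of $-1$ for each $y$-variable chosen. Every monomial of $f$ other than $\xi_1\cdots\xi_k$ cancels, and we are left with $\prod_{i\in S}(x_i-y_i)$. Multiplying by $\prod_{i\in S}x_i$, we see that $\Delta_S$ is a signed sum of $2^k$ tiles.

Let $\Pi=\prod_{i=1}^{2k}(1+x_i)\prod_{i=1}^k(1+z_i)$, which is a sum of $2^{3k}$ monomials. Since $(1+x_i)(1+y_i)=(1+x_i)(1+x_iy_i)$, the constant function is
\[
\one=\Pi\prod_{i=1}^{2k}\bigl(2-(1-x_iy_i)\bigr)=\sum_{I\subset[2k]}(-1)^{|I|}\,2^{2k-|I|}\,\Pi\,\Delta_I .
\]
If $|I|\ge k$, choose a $k$-element set $S\subset I$. The term indexed by $I$ is then $\Delta_S$ times a signed sum of $2^{4k}$ monomials. If $|I|<k$, then $|X|$ divides $2^{2k-|I|}$. As $|X|\,\Pi=f(z_1,\dots,z_k)\,\Pi$, the term is then $f(z_1,\dots,z_k)$ times a signed sum of at most $2^{5k}$ monomials. Hence each of the $2^{2k}$ terms is a signed sum of at most $2^{5k}$ tiles.
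\end{proof}

To lower the cost we multiply the signed packings by functions that behave like indicators of nearly disjoint holes.

\begin{prop}\label{prop:transfer}
Let $U$ and $V$ be cubes with $\cost{\one_U}\le N$, and let $R,s\ge1$. Suppose that $h_1,\dots,h_N:V\to\Z$ satisfy $\cost{\one-h_j}\le R$ for all $j$ and $\sum_j|h_j(v)|\le s$ for all $v\in V$. Then $\cost{\one_{U\times V\times V}}\le s^2+6Rs$.
\end{prop}

\begin{proof}
Write $\one_U=F_1+\dots+F_N$ with each $F_j$ a signed packing, and put
\[
\Phi(u,v,w)=\sum_{j=1}^N F_j(u)h_j(v)h_j(w).
\]
Fixing $(v,w)$ and using~\eqref{eq:fibre}, we get $\cost\Phi\le s^2$.

Now fix $u$. The numbers $F_j(u)$ lie in $\{-1,0,1\}$ and have sum $1$. We can therefore match each $i$ in $I=\{i:F_i(u)=-1\}$ to its own index $i'$ with $F_{i'}(u)=1$, and exactly one index $j$ with $F_j(u)=1$ stays unmatched. Then
\begin{align*}
1-\Phi(u,v,w)={}&\bigl(1-h_j(v)\bigr)+h_j(v)\bigl(1-h_j(w)\bigr)\\
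&+\sum_{i\in I}h_i(v)\bigl(h_i(w)-h_{i'}(w)\bigr)+\sum_{i\in I}\bigl(h_i(v)-h_{i'}(v)\bigr)h_{i'}(w).
\end{align*}
We have $\cost{h_i-h_{i'}}\le2R$. So, by~\eqref{eq:fibre}, the four functions of $(v,w)$ on the right have costs at most $R$, $Rs$, $2Rs$ and $2Rs$. This holds for every $u$, and hence $\cost{\one-\Phi}\le6Rs$.
\end{proof}

Allowing the $h_j$ to take negative values has the advantage that we can build them from a sparse tileable set. In the next proposition the density $\rho$ affects the cost, but not the dimension.

\begin{prop}\label{prop:spread}
Let $a$ and $m$ be positive integers, put $N=2^a$ and $K=m+2a+1$, and suppose that $N\ge20K$. If $Q_m$ contains a tileable set $T$ of density $\rho>0$, then there are functions $h_1,\dots,h_N:Q_{14am}\to\Z$ such that $\cost{\one-h_j}\le280aK/\rho$ for all $j$, and $\sum_j|h_j|\le21K$ everywhere.
\end{prop}

\begin{proof}
Let $p=\lfloor1/\rho\rfloor$, so that $\mu=p\rho$ lies in $[1/2,1]$. For $i\in[N]$ let $g_i=\one-\sum_{r=1}^p\one_{T+t_{i,r}}$, where the points $t_{i,r}\in Q_m$ are uniform and independent. Then $\cost{\one-g_i}\le1/\rho$. For fixed $w\in Q_m$, the variables $1-g_i(w)$ are independent and binomial with parameters $p$ and $\rho$. Therefore
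\[
\E\,2^{|g_i(w)|}=\tfrac32(1-\rho)^p+\tfrac12(1+\rho)^p\le\tfrac32e^{-\mu}+\tfrac12e^{\mu}<1.92<2^{0.95},
\]
where, by convexity, it is enough to check $\mu=1/2$ and $\mu=1$. By Markov's inequality, for any $w\in Q_m$ and any interval $I\subset[N]$, the bound
\begin{equation}\label{eq:interval}
\sum_{i\in I}|g_i(w)|\le0.95|I|+K
\end{equation}
fails with probability at most $2^{-K}$. There are at most $2^mN^2=2^{K-1}$ pairs $(w,I)$ with $I$ non-empty, so we may fix the $g_i$ so that~\eqref{eq:interval} always holds.

We construct, by induction on $t\ge0$, functions $h^t_1,\dots,h^t_N:Q_{tm}\to\Z$ such that
\[
\sum_j|h_j^t|\le20K+0.95^t(N-20K),\qquad|h_j^t|\le20K,\qquad\cost{\one-h_j^t}\le20Kt/\rho .
\]
For $t=0$ take $h_j^0=\one$. Given the $h_j^t$ and a point $x\in Q_{tm}$, we have $\sum_j|h^t_j(x)|\le N$. So we can split an initial segment of $[N]$ into (possibly empty) intervals $I_1(x),\dots,I_N(x)$ with $|I_j(x)|=|h_j^t(x)|$. For $w\in Q_m$ define
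\[
h_j^{t+1}(x,w)=\sgn\bigl(h_j^t(x)\bigr)\sum_{i\in I_j(x)}g_i(w).
\]
The first bound for $t+1$ follows by applying~\eqref{eq:interval} to the whole initial segment, and the second by applying it to $I_j(x)$. The third follows by applying~\eqref{eq:fibre} to each of the two summands in
\[
1-h_j^{t+1}(x,w)=\bigl(1-h_j^t(x)\bigr)+\sgn\bigl(h_j^t(x)\bigr)\sum_{i\in I_j(x)}\bigl(1-g_i(w)\bigr).
\]
Finally, take $t=14a$ and note that $0.95^{14}<1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signed}]
Suppose that $\cost{\one_U}\le2^a$ for a cube $U$ and an integer $a$ with $24\log k<a\le7k$. Put $m=\lceil8k^2/a\rceil\ge k$. By Lemma~\ref{lem:dense}, $Q_m$ contains a tileable set of density $\rho$, where $1/\rho\le4e^{a/8}\le4\cdot2^{a/4}$. We have $K=m+2a+1=O(k^2)$, so $2^a\ge20K$. Propositions~\ref{prop:spread} and~\ref{prop:transfer} now give a cube $U'$ with
\[
\dim U'=\dim U+28am=\dim U+O(k^2)
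\]
and $\cost{\one_{U'}}=O(aK^2/\rho)=O(k^52^{a/4})$. As $k$ is large, $\cost{\one_{U'}}\le k^62^{a/4}\le2^{a/2}$. So we may replace $U$ by $U'$ and $a$ by $\lceil a/2\rceil$.

By Proposition~\ref{prop:start} we can start with $U=Q_{5k}$ and $a=7k$. After $O(\log k)$ steps we have $a\le24\log k$, as required.
\end{proof}

\section{Constructing disjoint holes}\label{sec:holes}

In this section we prove Lemma~\ref{lem:holes}. Products of holes quickly become sparse, but it is much harder to make even two holes exactly disjoint. We use a device from the hat guessing game on complete bipartite graphs, introduced by Butler, Hajiaghayi, Kleinberg and Leighton~\cite{BHKL} and developed in~\cite{GG,ABST}: if $s$ players know that their hats follow one of $s$ given patterns, and the $r$th player trusts the $r$th pattern, then one of them guesses correctly.

Let $T_1,\dots,T_L$ be tileable subsets of a cube $W$, and let $v=(v_1,\dots,v_s)\in W^s$. If every $v_r$ lies in $T_1\cup\dots\cup T_L$, then the \emph{type} of $v$ is the sequence $\tau(v)\in[L]^s$ whose $r$th entry is the least $i$ with $v_r\in T_i$. Otherwise $v$ has no type.

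\begin{obs}\label{obs:guess}
Let $U$ be a cube, and let $\Lambda(u)\subset[L]^s$ be given for each $u\in U$. Then there is a hole $P\subset U\times W^s$ such that $(u,v)\notin P$ whenever $|\Lambda(u)|\le s$ and $v$ has a type belonging to $\Lambda(u)$.
\end{obs}

\begin{proof}
If $|\Lambda(u)|\le s$, choose $\tau^1,\dots,\tau^s\in[L]^s$ that include all members of $\Lambda(u)$, and let the fibre of $P$ over $u$ be the hole $\prod_{r=1}^s(W\sm T_{\tau^r_r})$. For all other $u$ let the fibre be $W^s$.
\end{proof}

We first use this to shrink an exceptional set. The smaller that set is, the sparser the tileable sets $T_i$ can be, and this saves dimensions.

\begin{prop}\label{prop:shrink}
There is an absolute constant $A_0\ge16$ with the following property. Let $A\ge A_0$ and let $B$ be a subset of density at most $2^{-A}$ of a cube $U$. Then there are a cube $V$ of dimension at most $kA^{1/3}+8k^2A^{-1/3}$, a map $t:V\to U$ and a hole $P\subset U\times V$ such that the set
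\[
B'=\{(u,v)\in P: u\in B+t(v)\}
\]
has density at most $2^{-A^{5/4}}$.
\end{prop}

\begin{proof}
Put $s=\lfloor A^{1/3}\rfloor$, $m=k+\lfloor8k^2s/A\rfloor$, $W=Q_m$ and $V=W^s$. The dimension of $V$ is as claimed. Since $m\ge8k^2s/A$, Lemma~\ref{lem:dense} gives a tileable subset of $W$ of density $\rho\ge\frac14\,2^{-A/(4s)}$. Let $L=\lceil A^2/\rho\rceil$. By choosing them at random, we find translates $T_1,\dots,T_L$ of this set that cover all but a proportion $(1-\rho)^L\le e^{-A^2}$ of $W$. If $A_0$ is large enough, then
\[
L^s\le(8A^2)^s\,2^{A/4}\le2^{A/2}.
\]

For each $\tau\in[L]^s$ choose $t_\tau\in U$ uniformly and independently, and put $\Lambda(u)=\{\tau:u\in B+t_\tau\}$. For each $u\in U$ we have
\[
\Prob\bigl(|\Lambda(u)|>s\bigr)\le(L^s2^{-A})^{s+1}\le2^{-A^{4/3}/2}.
\]
Fix the $t_\tau$ so that the set of $u$ with $|\Lambda(u)|>s$ has at most this density. Let $t(v)=t_{\tau(v)}$ if $v$ has a type, and $t(v)=0$ otherwise, and let $P$ be given by Observation~\ref{obs:guess}. If $(u,v)\in B'$ and $v$ has a type, then $\tau(v)\in\Lambda(u)$, and so $|\Lambda(u)|>s$. Hence the density of $B'$ is at most $se^{-A^2}+2^{-A^{4/3}/2}$. This is at most $2^{-A^{5/4}}$ if $A_0$ is large enough.
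\end{proof}

For a positive integer $b$ let $\ell(b)=2+r$, where $r$ is the least non-negative integer with $(2b)^{(5/4)^r}>k^3$. Write $q=\ell(1)$, so that $\ell(b)\le q=O(\log\log k)$ for all $b$. In what follows, lists of holes may contain repetitions.

\begin{prop}\label{prop:cover}
For every positive integer $b$, some cube of dimension $O(k^2)$ has a list of $\ell(b)b$ holes such that every point lies outside at least $b$ of them.
\end{prop}

\begin{proof}
Given a list of holes, call a point \emph{bad} if it lies outside fewer than $b$ of them. By Lemma~\ref{lem:dense}, $Q_{k^2}$ has a hole of density at most $1-1/(4e)$. A bounded power of it is a hole of density at most $2^{-A_0-2}$ in a cube of dimension $O(k^2)$. Take $2b$ independent random translates of this hole. A bad point lies in at least $b$ of them, which happens with probability at most $2^{2b}2^{-(A_0+2)b}$. So there is a list of $2b$ holes whose bad points have density at most $2^{-A}$, where $A=A_0b$.

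As long as $A\le k^3$, apply Proposition~\ref{prop:shrink} to the set $B$ of bad points. Replace each hole $E$ on the list by the hole $\{(u,v):u\in E+t(v)\}$, and append $b$ copies of $P$. Every bad point of the new list lies in $B'$, so we may replace $A$ by $A^{5/4}$.

This process stops after at most $\ell(b)-2$ rounds. The value of $A$ at least doubles in each round, so the total of the added dimensions $kA^{1/3}+8k^2A^{-1/3}$ is $O(k^2)$. At the end the bad points have density less than $2^{-k^3}$ in a cube of dimension $O(k^2)$, so there are none. If the list is shorter than $\ell(b)b$, pad it with copies of the whole cube.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:holes}]
For positive integers $N$ and $s$, let $D(N,s)$ be the least dimension of a cube that has a list of $N$ holes with no point lying in more than $s$ of them (or $\infty$ if there is no such cube). This is non-decreasing in $N$ and non-increasing in $s$, and we have to bound $D(k^{25},1)$. We first note that
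\begin{equation}\label{eq:triangle}
D(N,s')\le D(N,s)+D(s,s').
\end{equation}
Indeed, let $E_1,\dots,E_N\subset U$ and $P_1,\dots,P_s\subset V$ be lists that realise the two terms on the right. For each $u\in U$, assign distinct numbers $c(u,i)\in[s]$ to the indices $i$ with $u\in E_i$. Then no point lies in more than $s'$ of the $N$ holes $\{(u,v):u\in E_i,\ v\in P_{c(u,i)}\}$.

Next we claim that
\begin{equation}\label{eq:halve}
D(2s,s)=O(\ell(b)k^2)\qquad\text{whenever }s\ge\ell(b)b.
\end{equation}
Write $\ell=\ell(b)$. For $N\ge\ell b$, repeat the list from Proposition~\ref{prop:cover} exactly $\lfloor N/(\ell b)\rfloor$ times, and pad the result to length $N$ with copies of the whole cube. Every point lies outside at least $N/(2\ell)$ of these holes, so $D(N,\lfloor(1-\frac1{2\ell})N\rfloor)=O(k^2)$. Starting from $N=2s$, at most $2\ell$ such steps bring us to $s$ or below. Thus~\eqref{eq:halve} follows from~\eqref{eq:triangle}.

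We can now find two disjoint holes. By Proposition~\ref{prop:cover} with $b=1$, some cube $W$ of dimension $O(k^2)$ is the union of $q$ tileable sets, so every $v\in W^q$ has a type in $[q]^q$. By~\eqref{eq:triangle} and $O(q\log q)$ applications of~\eqref{eq:halve} with $b=1$, we have $D(q^q,q)=O(q^3k^2)$. So there are a cube $U$ of dimension $O(q^3k^2)$ and holes $E_\tau\subset U$, indexed by $\tau\in[q]^q$, such that every set $\Lambda(u)=\{\tau:u\in E_\tau\}$ has size at most $q$. The hole in $U\times W^q$ given by Observation~\ref{obs:guess} is disjoint from the hole $\{(u,v):u\in E_{\tau(v)}\}$. Listing each of these two holes $s$ times, we get
\begin{equation}\label{eq:small}
D(2s,s)=O(q^3k^2)\qquad\text{for every }s\ge1.
\end{equation}

Finally, let $J=\lceil25\log k\rceil$. By~\eqref{eq:triangle},
\[
D(k^{25},1)\le\sum_{j=0}^{J-1}D(2^{j+1},2^j).
\]
By~\eqref{eq:small}, the terms with $2^j<q^2$ contribute $O(q^4k^2)=O(k^2\log k)$. For any other $j$ put $b=\lfloor2^{j/2}\rfloor$. Then $\ell(b)b\le q2^{j/2}\le2^j$, so~\eqref{eq:halve} applies. Also $2b\ge2^{j/2}$, which gives $\ell(b)=O(1+\log(J/j))$. Since $\sum_{j=1}^J\log(J/j)=\log(J^J/J!)\le J\log e$, these terms also contribute $O(k^2\log k)$.
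\end{proof}

\section{Constructing the partition}\label{sec:partition}

In this section we prove Lemma~\ref{lem:combine}. The general plan comes from~\cite{GLTan,GLTomon}: we put down some tiles in the direction of $U$, above certain reserved subsets of $V^4$, and then finish each fibre $\{u\}\times V^4$ separately. What is new is that disjoint holes let us fit all the reserved sets into four factors.

\begin{prop}\label{prop:sites}
Let $N\ge1$ and let $P_0,\dots,P_N$ be pairwise disjoint holes in a cube $V$. Then $V^4$ contains pairwise disjoint sets $A_1,\dots,A_N,B_1,\dots,B_N$ such that $\bigcup_{i\in I}A_i\cup\bigcup_{j\in J}B_j$ is a hole whenever $I,J\subset[N]$ and $|J|=|I|+1$.
\end{prop}

\begin{proof}
Put $Z=V\sm(P_0\cup P_1)$, and note that both $P_0\cup Z$ and $P_1\cup Z$ are tileable. For $i,j\in[N]$ define
\[
A_i=P_0\times P_i\times P_0\times Z,\qquad B_j=Z\times P_0\times P_j\times Z .
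\]
These sets are pairwise disjoint.

We claim that, for every $I\subset[N]$ and every map $\sigma:I\to[N]$, the set
\[
M(I,\sigma)=P_0^3\ \cup\ \bigcup_{i\in I}(P_i\times P_0\times Z)\ \cup\ \bigcup_{i\in I}(P_i\times P_{\sigma(i)}\times P_1)
\]
is a hole in $V^3$. Write $P_I=\bigcup_{i\in I}P_i$. We first place tiles in the fibres $\{x\}\times V\times\{z\}$. If $z\in P_1$ and $x\in P_i$ for some $i\in I$, then we leave the hole $P_{\sigma(i)}$ in this fibre, and otherwise we leave the hole $P_0$. The uncovered set is then the disjoint union of $M(I,\sigma)$ and the two tileable sets
\[
(V\sm P_0)\times P_0\times P_0\qquad\text{and}\qquad(V\sm P_I)\times P_0\times(V\sm P_0).
\]
This proves the claim.

Now let $|J|=|I|+1$. Pick $j^*\in J$ and a bijection $\sigma:I\to J\sm\{j^*\}$, and extend $\sigma^{-1}$ to a map $\sigma':J\to[N]$ by setting $\sigma'(j^*)=1$. We tile each fibre $\{w\}\times V^3$ except for the following hole:
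\begin{itemize}
\item $M(I,\sigma)$, if $w\in P_0$;
\item $M(J,\sigma')$ with its first two factors exchanged, if $w\in Z$;
\item $P_1\times P_{j^*}\times P_1$, if $w\in P_1$.
\end{itemize}
The uncovered part of $V^4$ consists of the sets $A_i$ with $i\in I$, the sets $B_j$ with $j\in J$, and the sets
\begin{align*}
&(P_0\cup Z)\times P_0\times P_0\times P_0,\\
&(P_0\cup Z)\times P_i\times P_{\sigma(i)}\times P_1\qquad(i\in I),\\
&(P_1\cup Z)\times P_1\times P_{j^*}\times P_1 .
\end{align*}
The displayed sets are tileable, because their first factors are. Their third factors show that they are pairwise disjoint, and their fourth factors show that they avoid all the $A_i$ and $B_j$. Tiling them completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:combine}]
Separating the positive and negative tiles of each signed packing, write
\[
\one_U=\sum_{j=1}^N\one_{T_j^+}-\sum_{i=1}^N\one_{T_i^-},
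\]
where the sets $T_j^+$ and $T_i^-$ are tileable. Let $A_i$ and $B_j$ be given by Proposition~\ref{prop:sites}. The $2N$ sets $T_i^-\times A_i$ and $T_j^+\times B_j$ are tileable and pairwise disjoint, and we tile them all. In the fibre over $u\in U$ they occupy $\bigcup_{i\in I}A_i\cup\bigcup_{j\in J}B_j$, where $I=\{i:u\in T_i^-\}$ and $J=\{j:u\in T_j^+\}$. Since $|J|=|I|+1$, the rest of this fibre is tileable.
\end{proof}

\section{Constructing a graph that needs many dimensions}\label{sec:lower}

We turn to Theorem~\ref{thm:lower}. The plan is to find a sparse graph whose copies must meet as soon as the subcubes that they span share a face of logarithmic dimension. In a partition into copies of a sparse graph, some point lies in many of these subcubes, and their sets of directions then have to be almost disjoint.

Let $k$ be large, and put $a=\lfloor k/2\rfloor$ and $d=\lceil4\log k\rceil$. The \emph{weight} of a point of a cube is its number of non-zero entries.

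\begin{prop}\label{prop:random}
There is a set $Y\subset Q_a$ of density at most $3/k$ that contains all points of weight at most $1$ and has the following property: for any two isometries $\alpha,\beta:Q_d\to Q_a$ there is a point $z\in Q_d$ with $\alpha(z),\beta(z)\in Y$.
\end{prop}

\begin{proof}
Select each point of $Q_a$ independently with probability $1/k$. Fix $\alpha$ and $\beta$. Each of the $2^d$ sets $\{\alpha(z),\beta(z)\}$ meets at most two of the others, so we can find at least $2^d/3\ge k^4/3$ of them that are pairwise disjoint. The probability that none of these is entirely selected is at most $(1-k^{-2})^{k^4/3}\le e^{-k^2/3}$. There are at most $(2^aa^d)^2=e^{O(k)}$ pairs $(\alpha,\beta)$, so the selected set has the last property with probability $1-o(1)$. With probability at least $1/2$ its density is at most $2/k$. Take an outcome in which both events occur, and add the $a+1$ points of weight at most $1$.
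\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Y$ be as in Proposition~\ref{prop:random}. The set $X_0=(Y\times Q_a)\cup(Q_a\times Y)$ has density at most $6/k$ in $Q_{2a}$. Add points to it one at a time, always choosing a missing point of least weight, until its size is a power of $2$. The resulting set $X$ has density at most $12/k$. Let $H$ be the graph that $X$ induces in $Q_{2a}\subset Q_k$.

We first show that every copy of $H$ is an isometric copy of $X$. As in~\cite{BMS}, we do this by following $4$-cycles. We claim that for every $x\in X$ of weight at least $2$ there are distinct $i,j$ with $x_i=x_j=1$ such that
\begin{equation}\label{eq:square}
x+e_i,\quad x+e_j,\quad x+e_i+e_j\ \in X .
\end{equation}
This is clear if $x$ has weight $2$ or if $x\notin X_0$, because then $X$ contains all points of smaller weight. Otherwise we may assume by symmetry that $x=(y,z)$ with $y\in Y$. If $z$ has weight at least $2$, take two of its non-zero coordinates. If not, then $z\in Y$ and $y$ has weight at least $2$, and we take two non-zero coordinates of $y$. This proves the claim, which also shows that $H$ is connected.

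Let $f:X\to Q_n$ be an injection that takes edges to edges. There is an isometry $\phi:Q_{2a}\to Q_n$ that agrees with $f$ on the points of weight at most $1$. Suppose that $x\in X$ has weight at least $2$ and that $f$ and $\phi$ agree on the points of $X$ of smaller weight. Take $i,j$ as in~\eqref{eq:square}. Then $f(x)$ is a common neighbour of $\phi(x+e_i)$ and $\phi(x+e_j)$ other than $\phi(x+e_i+e_j)$, so $f(x)=\phi(x)$. By induction, $f$ is the restriction of $\phi$ to $X$.

Now suppose that $Q_n$ is covered by vertex-disjoint copies of $H$. Write their vertex sets as $\phi_i(X)$, where the $\phi_i:Q_{2a}\to Q_n$ are isometries, and let $S_i\subset[n]$ be the set of the $2a$ directions of the subcube $\phi_i(Q_{2a})$. Since $X$ has density at most $12/k$, some point $p\in Q_n$ lies in $\phi_i(Q_{2a})$ for at least $k/12$ indices $i$.

We claim that $|S_i\cap S_j|<4d$ for any two such indices. Suppose not. Each common direction comes under $\phi_i$ from one of the two factors of $Q_a\times Q_a$, and likewise under $\phi_j$. So there are $d$ common directions for which both of these choices are the same. Let $\theta$ be an isometry from $Q_d$ onto the subcube through $p$ with these directions. One of the two components of $\phi_i^{-1}\theta:Q_d\to Q_a\times Q_a$ is an isometry $\alpha:Q_d\to Q_a$, and one of the two components of $\phi_j^{-1}\theta$ is an isometry $\beta:Q_d\to Q_a$. Choose $z$ with $\alpha(z),\beta(z)\in Y$. Then $\theta(z)$ lies in both $\phi_i(X_0)$ and $\phi_j(X_0)$, a contradiction.

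Finally, take $r=\lfloor a/(4d)\rfloor\le k/12$ of these indices. Counting the union of the corresponding sets $S_i$, we get
\[
n\ge2ar-4d\binom r2\ge r(2a-2dr)\ge\frac{3ar}2=\Bigl(\frac3{128}+o(1)\Bigr)\frac{k^2}{\log k},
\]
which exceeds $k^2/(50\log k)$ for large $k$.
\end{proof}

\section{Concluding remarks and open problems}

We have determined the exponent of $n(k)$, but not its exact order of magnitude.

\begin{qn}
Where between $k^2/\log k$ and $k^2\log k$ does $n(k)$ lie?
\end{qn}

The logarithm in the upper bound arises twice. In Section~\ref{sec:signed} we take a square root of the cost about $\log k$ times, and in Section~\ref{sec:holes} we halve the overlap of a list of holes about $25\log k$ times. A proof that $n(k)=O(k^2)$ along these lines would have to improve both steps.

The lower bound does not really use the fact that every vertex is covered. The same argument shows that, for every fixed $\varepsilon>0$, covering a proportion $\varepsilon$ of $Q_n$ by disjoint copies of our graph requires $n\ge k^2/(50\log k)$ once $k$ is large, since some point then lies in at least $\varepsilon k/12\ge r$ of the subcubes. On the other hand, by Lemma~\ref{lem:dense} and Observation~\ref{obs:fibres}, disjoint isometric copies of any non-empty $X\subset Q_k$ can cover half of a cube of dimension $O(k^2)$. So the following question may be a good place to start.

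\begin{qn}
Is there a constant $c>0$ such that, for every large $k$, some non-empty set $X\subset Q_k$ has no family of disjoint isometric copies covering at least half of $Q_n$ with $n\le ck^2$?
\end{qn}

\end{document}
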